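\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\action}{\mathscr{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tk}{\tilde k}

\begin{document}
\begin{frontmatter}
\title{On the massless graviton and the stability of warped branes under
Lorentz Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rizzo found that Lorentz Invariance Violation (LIV) in a warped fifth dimension
makes the graviton massive, and Santos and Almeida recovered a massless graviton
in six dimensions by tuning a position-dependent cosmological constant. We show
that the mass term is the residue of an unsatisfied background equation. On any
solution the graviton stays massless, in any number of dimensions. We then take
the general parity-even two-derivative theory of a unit spacelike vector and find
when the Randall-Sundrum and string-like geometries, with a constant
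cosmological term, are linearly stable against fluctuations of every spin. For
non-degenerate couplings this happens if and only if the expansion coupling
vanishes, the acceleration coupling is positive, and the Ricci coupling
$\lambda>-1$ and twist coupling $\kappa$ obey $(1+\lambda)\kappa>\lambda^2$.
Adding a bulk scalar, we obtain stable five-dimensional models, exact in
$\lambda$, which generate the gauge hierarchy and have the graviton as their only
massless state.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Lorentz symmetry has passed every experimental test, yet it may be only a
low-energy property of a theory of quantum gravity. In string theory, for
instance, it can be broken by the vacuum value of a tensor \cite{KS}. The
resulting Lorentz Invariance Violation (LIV) is described by the Standard Model
Extension (SME) \cite{CK,Kost}. When the vacuum value points along extra
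dimensions, four-dimensional Lorentz symmetry survives and the LIV couplings may
be of order one.

Extra dimensions also offer an explanation of the gauge hierarchy, through the
warped geometry of Randall and Sundrum (RS) \cite{RS}. A six-dimensional relative
of that geometry localizes gravity on a string-like defect \cite{GS}. It is
natural to ask whether these constructions tolerate LIV.

For a flat fifth dimension, Carroll and Tam \cite{CT} found that a coupling
$\lambda u^au^bR_{ab}$ only rescales the Kaluza-Klein (KK) graviton masses. In
the RS background Rizzo \cite{Rizzo} obtained a bulk graviton mass, and concluded
that the model is not viable. Santos and Almeida \cite{SA} cancelled a similar
term on a string-like defect with $\lambda>0$, by choosing a special warp factor
and a radially varying cosmological constant. They left other LIV operators and
the mass spectrum as open problems. Later, thick branes with a dynamical vector
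were built to first order in the LIV couplings \cite{Marques}, without an
analysis of their fluctuations. Stability of fixed-norm vectors has been studied
in flat space \cite{DGW,CDGT} and, with gravity, for a timelike vector
\cite{JM,Eling}. We know of no such analysis for these warped models.

In this work we show that the massless graviton requires neither a sixth
dimension nor a varying cosmological constant (section \ref{sec:RS}). The actual
restrictions on LIV come from the modes of spin one and spin zero, which were not
examined in refs.~\cite{Rizzo,SA}. Our main result is the necessary and
sufficient stability condition \eqref{eq:main}, together with a family of stable
models in which the radion is massive (section \ref{sec:stable}). The spectrum
and the gravitational potential are given in section \ref{sec:scales}.

\section{The Randall-Sundrum graviton with LIV}
\label{sec:RS}

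We use the signature $(-,+,\dots,+)$ and write $Z=1+\lambda$. The sign of
$\lambda$ agrees with refs.~\cite{Rizzo,SA}, whose action in $D$ dimensions reads
\begin{equation}
\action=\frac{M_D^{D-2}}{2}\int\dd^Dx\sqrt{-g}\,
\bigl(R-2\Lambda+\lambda s^{ab}R_{ab}\bigr),\qquad s_{ab}=u_au_b .
\label{eq:old}
\end{equation}
Varying the metric at fixed $s_{ab}$ gives the equations used there,
$E_{ab}\equiv G_{ab}+\Lambda g_{ab}-\lambda\mathcal F_{ab}=0$, with
\begin{equation}
\mathcal F_{ab}=\tfrac12s^{ce}R_{ce}g_{ab}-2s^c{}_{(a}R_{b)c}
+\nabla_c\nabla_{(a}s^c{}_{b)}-\tfrac12\nabla^2s_{ab}
-\tfrac12g_{ab}\nabla_c\nabla_es^{ce}.
\label{eq:F}
\end{equation}
Take $\dd s^2=e^{-2k\rho}(\eta_{\mu\nu}+h_{\mu\nu})\dd x^\mu\dd x^\nu+\dd\rho^2$
and $u=\dd\rho$. For transverse traceless (TT) $h_{\mu\nu}$, ref.~\cite{Rizzo}
finds $\Lambda=-6k^2(1+\lambda/3)$ and
\begin{equation}
\bigl[\Box+Ze^{-2k\rho}(\partial_\rho^2-4k\partial_\rho)
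-8\lambda k^2e^{-2k\rho}\bigr]h_{\mu\nu}=0 .
\label{eq:rizzo}
\end{equation}
The last term is the bulk mass. We first show that such a term cannot occur on a
solution, and then identify its origin.

\subsection{The zero mode in an arbitrary warped geometry}

Consider any local action built covariantly from the metric and other tensors.
These may be prescribed tensors of any rank, or dynamical scalars, vectors and
differential forms. Let the background be
\begin{equation}
\dd s^2=e^{2\sigma(z)}\eta_{\mu\nu}\dd x^\mu\dd x^\nu
+\gamma_{IJ}(z)\dd z^I\dd z^J ,
\end{equation}
where the other tensors depend only on $z$ and have only transverse components.
The left-hand side of the metric equation then has the form
$E^\mu{}_\nu=\mathcal E(z)\delta^\mu_\nu$.

Now replace $\eta$ by $\eta+h$ with $h$ TT. No scalar, vector or antisymmetric
tensor linear in $h$ can be formed with $\eta_{\mu\nu}$, the Levi-Civita symbol
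and $\partial_\mu$. By Poincar\'e invariance, the only field equation that
changes is therefore
\begin{equation}
\delta E^\mu{}_\nu=\mathcal D(\Box,z,\partial_I)\,h^\mu{}_\nu ,
\end{equation}
for some differential operator $\mathcal D$. A constant $h$ is a linear change of
the coordinates $x^\mu$. It leaves invariant both the transverse tensors and
$\mathcal E\delta^\mu_\nu$, so $\mathcal D(0,z,\partial_I)\,1=0$. Lowering an
index,
\begin{equation}
\delta E_{\mu\nu}=e^{2\sigma}(\mathcal D+\mathcal E)\,h_{\mu\nu}.
\label{eq:lower}
\end{equation}
On a solution $\mathcal E=0$. Hence \emph{on every solution, any $z$-independent
TT field with $\Box h_{\mu\nu}=0$ solves all the linearized equations.} In
Einstein gravity this universality is well known \cite{CEHS,BE}, and it is
generally expected beyond it (see e.g.\ \cite{KMS}). The argument shows that
transverse LIV is no exception. In particular, masslessness puts no condition on
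the warp factor of ref.~\cite{SA}.

We can give the operator explicitly for the Lagrangian
\begin{equation}
f(z)R+s^{IJ}(z)R_{IJ}+t^{IJKL}(z)R_{IJKL},
\end{equation}
which contains all the minimal SME curvature couplings that preserve
four-dimensional covariance. Write the four-dimensional block of the metric as
$q=e^{2\sigma}\eta\exp h$, and let $K_I=\frac12q^{-1}\partial_Iq$. With $D_I$
the covariant derivative of $\gamma$, we have $R_{IJKL}=R_{IJKL}[\gamma]$ and
\begin{align*}
R_{IJ}&=R_{IJ}[\gamma]-D_I\tr K_J-\tr(K_IK_J),\\
R&=R[q]+R[\gamma]-2D^I\tr K_I-\tr K^I\tr K_I-\tr(K^IK_I).
\end{align*}
Since $h$ is traceless, $\det q$ and $\tr K_I=4\partial_I\sigma$ do not depend on
it. To second order,
$\tr(K_IK_J)=4\partial_I\sigma\partial_J\sigma
+\frac14\partial_Ih_{\mu\nu}\partial_Jh^{\mu\nu}$, so that
\begin{multline}
\action_{\rm TT}=-\frac{M_D^{D-2}}{8}\int\dd^4x\,\dd z\sqrt\gamma\,
\Bigl[fe^{2\sigma}\partial_\tau h_{\mu\nu}\partial^\tau h^{\mu\nu}\\
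+e^{4\sigma}(f\gamma^{IJ}+s^{IJ})\partial_Ih_{\mu\nu}\partial_Jh^{\mu\nu}\Bigr].
\end{multline}
The KK equation and the Planck mass are then
\begin{gather}
-D_I\bigl[e^{4\sigma}(f\gamma^{IJ}+s^{IJ})\partial_J\psi\bigr]
=m^2fe^{2\sigma}\psi ,
\label{eq:spin2}\\
M_{\rm P}^2=M_D^{D-2}\int\dd z\sqrt\gamma\,fe^{2\sigma}.
\label{eq:MP}
\end{gather}
There is no spin-two ghost or tachyon if $f$ and $f\gamma^{IJ}+s^{IJ}$ are
positive. For the action \eqref{eq:old} this means $\lambda>-1$, whatever the
direction of the unit vector in the transverse space. The Riemann coupling drops
out. (The particular term $u^au^bu^cu^eR_{abce}$ suggested in
refs.~\cite{Rizzo,SA} vanishes identically by antisymmetry.)

\subsection{Origin of the bulk mass}

In the RS background, $R_{ab}=-4k^2g_{ab}$ and $\nabla_au_b=-kP_{ab}$, where
$P_{ab}=g_{ab}-u_au_b$. In units of $k^2$, the five terms of
eq.~\eqref{eq:F} are $-2g$, $8uu$, $5P-4uu$, $4uu-P$ and $-8g$. Their sum is
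$\mathcal F_{ab}=-6k^2P_{ab}-2k^2u_au_b$, and thus
\begin{equation}
E^\rho{}_\rho=\Lambda+6k^2(1+\lambda/3),\qquad
\mathcal E=\Lambda+6k^2(1+\lambda).
\end{equation}
These cannot both vanish if $\lambda k\neq0$. Imposing the first, as in
ref.~\cite{Rizzo}, leaves $\mathcal E=4\lambda k^2$. On the other hand,
$\action_{\rm TT}$ gives
$-2\mathcal D=e^{2k\rho}\Box+Z(\partial_\rho^2-4k\partial_\rho)$. Multiplying
eq.~\eqref{eq:lower} by $-2$, we recover eq.~\eqref{eq:rizzo} exactly, including
the coefficient $-8\lambda k^2$. The bulk mass is the amount by which the
background fails to solve the $\mu\nu$ equations.

Conflicts of this kind are typical of a prescribed $s_{ab}$ \cite{Kost}. If the
breaking is spontaneous, $u_a$ must be varied too. Let us fix its norm by adding
$\nu(g^{ab}u_au_b-1)$ inside the parentheses of eq.~\eqref{eq:old}. The vector
equation $\lambda R^{ab}u_b+\nu u^a=0$ gives $\nu=4\lambda k^2$, and $E_{ab}$
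gains the term $\nu u_au_b$. Both background equations now reduce to
$\Lambda=-6k^2(1+\lambda)$, and the graviton is massless. However, the vector now
has fluctuations of its own, and we must check that they are harmless.

\section{Stable warped geometries with LIV}
\label{sec:stable}

We treat five and six dimensions together, setting $D=d+1$ with $d\geq4$ and
\begin{equation}
\dd s^2=e^{2\sigma}\eta_{ij}\dd x^i\dd x^j+\dd\rho^2,\qquad u=\dd\rho,\qquad
0\leq\rho\leq\rho_L .
\label{eq:bg}
\end{equation}
The case $d=4$ is the RS model. For $d=5$ we take one of the $x^i$ to be
$R_0\theta$, with $\theta$ an angle. This is the string-like ansatz with equal
warp factors used in refs.~\cite{GS,SA}, with the core represented by a brane
wrapped on the circle at $\rho=0$. At both ends we require $u$ to be normal to
the brane, which is the orbifold condition. A single brane is obtained as
$\rho_L\to\infty$.

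By \emph{stable} we mean that every KK mode, of any spin, has a positive kinetic
term and $m^2\geq0$.

\subsection{Action and exact background solutions}

Following ref.~\cite{Jac}, we split the derivative of the unit vector as
\[
\nabla_au_b=K_{ab}+\omega_{ab}+u_aa_b .
\]
The symmetric part $K_{ab}$, the twist $\omega_{ab}$ and the acceleration $a_b$
are orthogonal to $u$, and $\Theta=K^a{}_a$ is the expansion. Our action is
\begin{multline}
\action=\frac{M_D^{D-2}}{2}\int\dd^Dx\sqrt{-g}\,\Bigl[R+\lambda u^au^bR_{ab}
+c\,\Theta^2-\kappa\,\omega_{ab}\omega^{ab}-\beta\,a_ba^b\\
-(g^{ab}+\lambda u^au^b+\zeta P^{ab})\partial_a\phi\,\partial_b\phi-2V(\phi)\Bigr].
\label{eq:action}
\end{multline}
Up to a divergence, $u^au^bR_{ab}=\Theta^2-K_{ab}K^{ab}+\omega_{ab}\omega^{ab}$.
The first line is therefore the most general parity-even two-derivative
Lagrangian for a metric and a unit vector. A Maxwell kinetic term, as in
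refs.~\cite{CT,Marques}, corresponds to $c=0$ and $\beta=\kappa/2$.

The scalar will serve to stabilize the radion, and it is minimally coupled when
$\zeta=\lambda$. We call \emph{pure model} the theory without $\phi$ and with
$V=\Lambda<0$. On the boundary we add brane potentials and $1+\lambda/2$ times
the Gibbons-Hawking term.

For $Z>0$ we can remove the Ricci coupling by a change of variables known from
Einstein-aether theory \cite{BV,Foster}, which has also been used to generate
solutions of bumblebee gravity \cite{PS}:
\begin{equation}
\tilde g_{ab}=P_{ab}+\frac{u_au_b}{Z},\qquad
\tilde g^{ab}=g^{ab}+\lambda u^au^b,\qquad \tilde u_a=\frac{u_a}{\sqrt Z}.
\end{equation}
The two connections differ by
\[
C^a_{bc}=-\lambda u^aK_{bc}
-\frac\lambda Z\bigl(u_b\omega_c{}^a+u_c\omega_b{}^a+u_bu_ca^a\bigr).
\]
Since $C^a_{ac}=0$, we have
$\tilde R_{bc}=R_{bc}+\nabla_aC^a_{bc}-C^a_{be}C^e_{ac}$. Contracting, and using
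$\nabla_a\tilde g^{bc}=-C^b_{ae}\tilde g^{ec}-C^c_{ae}\tilde g^{be}$, we find
\begin{align}
\tilde R&=\tilde g^{bc}R_{bc}+\nabla_a(\tilde g^{bc}C^a_{bc})
-\tfrac12C^a_{bc}\nabla_a\tilde g^{bc}\nonumber\\
&=R+\lambda u^au^bR_{ab}-\lambda\nabla_a(\Theta u^a+a^a)
-\frac{\lambda^2}{Z}\,\omega_{ab}\omega^{ab}.
\end{align}
The divergence completes the boundary term into the Gibbons-Hawking term of
$\tilde g$. Moreover $\sqrt{-g}=\sqrt Z\sqrt{-\tilde g}$,
$\tilde\Theta=\sqrt Z\,\Theta$, $\tilde\omega_{ab}=\omega_{ab}/\sqrt Z$ and
$\tilde a_b=a_b$. The action becomes, with no approximation,
\begin{equation}
\action=\action_{\rm E}+\frac{\mathcal M}{2}\int\dd^Dx\sqrt{-\tilde g}\,
\bigl[\tilde c\,\tilde\Theta^2-\tilde\kappa\,\tilde\omega^2-\beta\,\tilde a^2
-\zeta P^{ab}\partial_a\phi\,\partial_b\phi\bigr],
\label{eq:einstein}
\end{equation}
where
\begin{equation}
\mathcal M=\sqrt Z\,M_D^{D-2},\qquad \tilde c=\frac cZ,\qquad
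\tilde\kappa=(1+\lambda)\kappa-\lambda^2 .
\end{equation}
Here $\action_{\rm E}$ is the ordinary Einstein action for $\tilde g$ and a
canonical scalar, with overall factor $\mathcal M/2$.

We set $c=0$ until section \ref{sec:necessity}. The extra terms in
eq.~\eqref{eq:einstein} are then quadratic in quantities that vanish on the
ansatz \eqref{eq:bg} with $\phi=\phi(\rho)$. Every Einstein solution of this form
is therefore an exact solution with LIV. The proper distance for $\tilde g$ is
$y=\rho/\sqrt Z\in[0,L]$, and a prime will denote $\partial_y$.

We use the superpotential construction of ref.~\cite{DFGK}. For any smooth
$W(\phi)$, let
\begin{equation}
V=\tfrac12W_\phi^2-\frac{d\,W^2}{2(d-1)},\qquad
U_b=\pm W+\tfrac12\Gamma_b(\phi-\phi_b)^2,\qquad \Gamma_b>0 .
\end{equation}
The brane at $y=b$ has action $-\mathcal M\int\sqrt{-q}\,U_b$, with the upper
sign for $b=0$ and the lower sign for $b=L$. Let $N$, $N_i$, $q_{ij}$ and
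$\tilde K_{ij}$ be the lapse, shift, induced metric and extrinsic curvature of
the slices of constant $y$ in $\tilde g$, and define
\[
Q^i{}_j=\tilde K^i{}_j+\frac{W}{d-1}\delta^i_j,\qquad
Y=\frac{\phi'-N^i\partial_i\phi}{N}-W_\phi .
\]
We apply the Gauss equation and complete the squares. The remainder is the total
derivative $-\mathcal M(\sqrt{-q}\,W)'$, which cancels the terms $\pm W$ of the
brane potentials. This leaves
\begin{multline}
\action_{\rm E}=\frac{\mathcal M}{2}\int\dd^dx\,\dd y\,N\sqrt{-q}\,
\bigl[R[q]-q^{ij}\partial_i\phi\partial_j\phi+(\tr Q)^2-\tr Q^2-Y^2\bigr]\\
-\frac{\mathcal M}{2}\sum_b\Gamma_b\int\dd^dx\sqrt{-q}\,(\phi-\phi_b)^2 .
\label{eq:squares}
\end{multline}
The action is stationary for flat slices with $Q=Y=0$ and $\phi(b)=\phi_b$, that
is,
\begin{equation}
\sigma'=-\frac{W}{d-1},\qquad \phi'=W_\phi ,
\label{eq:flow}
\end{equation}
and we choose $\sigma(0)=0$. The pure model has $W=(d-1)\tk$, so that
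\begin{equation}
\sigma=-\tk y=-k\rho,\qquad \tk=\sqrt{1+\lambda}\;k,\qquad
\Lambda=-\tfrac12d(d-1)(1+\lambda)k^2 .
\label{eq:pure}
\end{equation}
Thus the exponential string-like geometry exists with the constant
$\Lambda=-10(1+\lambda)k^2$.

\subsection{Fluctuations of all spins}
\label{sec:suff}

Assume now that $\tilde\kappa>0$, $\beta>0$ and $\zeta\geq0$, and put
$w=e^{(d-2)\sigma}$. Apart from the shift, a general fluctuation can be written
as
\[
N=e^{\alpha},\qquad q_{ij}=e^{2\sigma+2\Psi}(\eta_{ij}+h_{ij}),\qquad
\delta\phi=X,\qquad \tilde u_i=b_i ,
\]
where $\Psi\equiv-\alpha/(d-2)$ and $h_{ij}$ is an arbitrary symmetric tensor.
The field $b_i$ vanishes on the branes, and the unit norm gives
$\tilde u_y=1+\alpha$ to first order. Indices on fluctuations are raised with
$\eta^{ij}$.

We adopt the gauge of ref.~\cite{Boos}, where the Lorentz invariant
five-dimensional problem was solved:
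\begin{equation}
N_i=0,\qquad (w\Psi)'+\frac{w\phi'X}{d-1}=0 .
\label{eq:gauge}
\end{equation}
To reach it, shift $y$ by a function $\xi$ that vanishes on the branes. Then
$\alpha\to\alpha+\xi'$ and $X\to X+\phi'\xi$, and the left-hand side of the
second condition changes by
\begin{equation}
-\frac{(w\xi')'}{d-2}+\frac{w\phi'^2\xi}{d-1}.
\label{eq:xi}
\end{equation}
With Dirichlet conditions this operator is positive, hence invertible. A change
of the $x^i$, found by integrating in $y$, then removes $N_i$. Both steps work
off shell and are local in $x$. The gauge can therefore be imposed in the action,
and it loses no massless mode.

The gauge condition gives $Q^i{}_j=\frac12h'^i{}_j$ to first order. Also, with
$\hat g=\eta+h$,
\[
N\sqrt{-q}\,R[q]=w\sqrt{-\hat g}\,
\bigl[\hat R-2(d-1)\hat\Box\Psi-(d-1)(d-2)(\partial\Psi)^2\bigr],
\]
where the middle term is a divergence. The LIV terms involve the first-order
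quantities
\begin{equation}
\tilde\omega_{ij}=\partial_{[i}b_{j]},\qquad
\tilde a_i=b_i'-\partial_i\alpha,\qquad
P_i{}^a\partial_a\phi=\partial_iX-\phi'b_i .
\end{equation}
The last two mix the vector with the scalars. To undo the mixing we write
$b_i=v_i+\partial_i\chi$, where $\chi$ is the unique solution of
\begin{equation}
-\beta\bigl[w(\chi'-\alpha)\bigr]'+\zeta w\phi'(\phi'\chi-X)=0,\qquad
\chi|_{y=0,L}=0 .
\label{eq:chi}
\end{equation}
The twist does not depend on $\chi$. After an integration by parts in $y$, the
terms linear in $v^i$ are proportional to $\partial_i$ of eq.~\eqref{eq:chi}, so
they vanish. The quadratic action splits into three independent parts,
\begin{align}
\action_2&=\frac{\mathcal M}{2}\int\dd^dx\,\dd y\,
\Bigl[w\bigl(\sqrt{-\hat g}\hat R\bigr)^{(2)}
-\tfrac14e^{d\sigma}\bigl(h'_{ij}h'^{ij}-(h'^i{}_i)^2\bigr)\Bigr],\\
\action_1&=-\frac{\mathcal M}{2}\int\dd^dx\,\dd y\,
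\Bigl[\tilde\kappa\,e^{(d-4)\sigma}(\partial_{[i}v_{j]})^2
+\beta w\,v_i'v'^i+\zeta w\phi'^2v_iv^i\Bigr],\label{eq:A1}\\
\action_0&=-\frac{\mathcal M}{2}\int\dd^dx\,
\bigl(\mathcal K[\partial_i\Psi,\partial_iX]+\mathcal U[\Psi,X]\bigr).
\end{align}
In the last line the index $i$ is contracted, and the two quadratic forms are
\begin{align}
\mathcal K[\Psi,X]&=\int_0^L\dd y\,w\bigl[(d-1)(d-2)\Psi^2+X^2\nonumber\\
&\hspace{7em}+\beta(\chi'-\alpha)^2+\zeta(X-\phi'\chi)^2\bigr],\label{eq:K}\\
\mathcal U[\Psi,X]&=\int_0^L\dd y\,e^{d\sigma}
\bigl(X'-\phi'\alpha-W_{\phi\phi}X\bigr)^2
+\sum_b\Gamma_be^{d\sigma}X^2\Big|_{y=b}.
\end{align}

For the tensor part, we expand $h_{ij}$ in the eigenfunctions of
\begin{equation}
-(e^{d\sigma}\psi_n')'=m_n^2w\psi_n,\qquad \psi_n'|_{y=0,L}=0,\qquad
\int_0^L\dd y\,w\psi_n^2=1 .
\label{eq:psi}
\end{equation}
The constant mode has the linearized Einstein action. All the others have
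Fierz-Pauli actions with $m_n^2>0$.

The vector part is a sum of Proca actions. Their masses are the eigenvalues of
\begin{equation}
-\beta(wv')'+\zeta w\phi'^2v=\tfrac12\tilde\kappa\,m_V^2\,e^{(d-4)\sigma}v,
\qquad v|_{y=0,L}=0,
\label{eq:vec}
\end{equation}
and are strictly positive.

In the scalar part, $\mathcal K$ is positive definite and $\mathcal U\geq0$. The
form $\mathcal K$ is equivalent to the $L^2$ norm of $(\Psi,X)$. With the
constraint \eqref{eq:gauge}, $\mathcal K+\mathcal U$ is equivalent to the $H^1$
norm. The two forms can thus be diagonalized together, giving a discrete tower of
Klein-Gordon fields with positive kinetic terms and $m^2\geq0$.

It remains to look for massless scalars. By eq.~\eqref{eq:flow}, a non-constant
$\phi$ has $\phi'\neq0$ everywhere, and $\phi''=W_{\phi\phi}\phi'$. If
$\mathcal U=0$, then $\xi=X/\phi'$ vanishes on the branes and satisfies
$\xi'=\alpha$. The gauge condition then says that the expression \eqref{eq:xi} is
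zero, which forces $\xi=0$ and hence $\Psi=X=0$.

We conclude that \emph{for $c=0$, $\lambda>-1$, $\tilde\kappa>0$, $\beta>0$ and
$\zeta\geq0$, every background \eqref{eq:flow} is stable. If $\phi$ is not
constant, the $d$-dimensional graviton is the only massless field.}

\subsection{Necessity of the conditions}
\label{sec:necessity}

We now take the pure model with $\sigma=-k\rho$ and finite $\rho_L$, and allow
arbitrary $\lambda$, $\kappa$, $\beta$ and $c$. We call the couplings
non-degenerate if $Z\beta\tilde\kappa\neq0$. Otherwise a whole KK tower becomes
massless or loses its kinetic term.

The TT deformation of section \ref{sec:RS} does not change $\Theta$, $\omega$ or
$a$, so eq.~\eqref{eq:spin2} still holds. For $Z<0$ all its non-constant radial
modes are tachyons. We therefore need $Z>0$, and may use
eq.~\eqref{eq:einstein}. There we write
\[
\tilde c\,\tilde\Theta^2=\tilde c\,(\tilde\Theta+d\tk)^2
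-2\tilde c\,d\tk\,\tilde\Theta-\tilde c\,d^2\tk^2 .
\]
The second term is a divergence and shifts the tensions needed for flat branes.
The third changes eq.~\eqref{eq:pure} into
$\Lambda=-\frac12d\,\tk^2(d-1+d\tilde c)$, so $d-1+d\tilde c>0$. Only the first
term adds to the quadratic action, and it involves only spin zero. The transverse
part of $b_i$ is thus still governed by eq.~\eqref{eq:A1}. It is a ghost if
$\tilde\kappa<0$, and a tachyon if $\tilde\kappa>0$ and $\beta<0$.

Suppose finally that $\beta>0$ and $c\neq0$. For a spin-zero fluctuation of
momentum $p^2\neq0$ we can choose the gauge
\[
b_i=0,\qquad N=1+\alpha,\qquad N_i=\partial_iB,\qquad
q_{ij}=e^{2\sigma+2\Phi}\eta_{ij}.
\]
Then $\tilde\Theta+d\tk=\tr Q$ and
$Q^i{}_j=S\delta^i_j-e^{-2\sigma}\partial^i\partial_jB$, with
$S=\Phi'+\tk\alpha$. Up to a divergence,
\[
(1+\tilde c)(\tr Q)^2-\tr Q^2=\tilde c\,(\tr Q)^2+2(d-1)S\tr Q-d(d-1)S^2 .
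\]
Since $p^2\neq0$, we can use $\tr Q$ as a variable in place of $B$. Eliminating
it leaves $-g_cS^2$, where $g_c=(d-1)(d-1+d\tilde c)/\tilde c\neq0$. Adding the
curvature and acceleration terms, the action of the mode is proportional to
\begin{equation}
-\int\dd y\,\Bigl\{g_ce^{d\sigma}S^2
+p^2w\bigl[\beta\alpha^2-2(d-1)\alpha\Phi-(d-1)(d-2)\Phi^2\bigr]\Bigr\}.
\label{eq:ghostaction}
\end{equation}
Its variation requires $S=0$ on the branes and
\begin{equation}
\begin{aligned}
\tk\,g_ce^{d\sigma}S+p^2w\,[\beta\alpha-(d-1)\Phi]&=0,\\
(g_ce^{d\sigma}S)'+(d-1)p^2w\,[\alpha+(d-2)\Phi]&=0 .
\end{aligned}
\label{eq:ghosteq}
\end{equation}

These equations can be solved with the graviton wavefunctions. For $n\geq1$ let
$v_n=e^{2\sigma}\psi_n'$. By eq.~\eqref{eq:psi}, $v_n$ vanishes on the branes and
obeys
\begin{equation}
v_n'-(d-2)\tk\,v_n=-m_n^2\psi_n .
\label{eq:vn}
\end{equation}
Define $\Delta=d-1+(d-2)\beta>0$, and take
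\[
\Phi=\tk\,v_n+\frac{\beta m_n^2}{d-1}\psi_n,\qquad
\alpha=m_n^2\psi_n-(d-2)\tk\,v_n .
\]
Then
\[
S=\frac{\beta m_n^2\psi_n'}{d-1},\quad
\beta\alpha-(d-1)\Phi=-\tk\Delta\,v_n,\quad
\alpha+(d-2)\Phi=\frac{\Delta\,m_n^2\psi_n}{d-1}.
\]
The boundary conditions hold, and both equations \eqref{eq:ghosteq} are satisfied
when
\[
p^2=\frac{g_c\,\beta\,m_n^2}{(d-1)\Delta}\neq0 .
\]
The kinetic coefficient of this mode is the integral multiplying $-p^2$ in
eq.~\eqref{eq:ghostaction}. A quadratic action vanishes on shell, so this
coefficient equals
\begin{equation}
-\frac{g_c}{p^2}\int\dd y\,e^{d\sigma}S^2=-\frac{\beta\Delta\,m_n^4}{d-1}<0 .
\end{equation}
For either sign of $c$ there is one ghost for each massive graviton.

Together with section \ref{sec:suff}, this gives our main result. \emph{For
non-degenerate couplings, the RS and string-like backgrounds of the pure model
are stable if and only if}
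\begin{equation}
\boxed{\;c=0,\qquad \beta>0,\qquad \lambda>-1,\qquad
(1+\lambda)\,\kappa>\lambda^2 .\;}
\label{eq:main}
\end{equation}
Stable models exist for every $\lambda>-1$, since it is enough to add a Maxwell
term with $\kappa>\lambda^2/(1+\lambda)$. Some kinetic term is indispensable. The
action \eqref{eq:old} with only a norm constraint has $\tilde\kappa=-\lambda^2$,
so its vector fluctuation is a ghost.

\section{Four-dimensional mass scales}
\label{sec:scales}

We assume eq.~\eqref{eq:main} from now on. For a single brane in the pure model,
eq.~\eqref{eq:MP} gives a finite Planck mass. In five dimensions
$M_{\rm P}^2=M_5^3/2k$, which is doubled on the orbifold. For the string-like
defect,
\begin{equation}
M_{\rm P}^2=\frac{2\pi R_0}{3k}M_6^4
=\frac{2\pi R_0}{3}\sqrt{\frac{10(1+\lambda)}{-\Lambda}}\;M_6^4 .
\end{equation}

To generate the hierarchy we use two branes and the stabilization mechanism of
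refs.~\cite{GW,DFGK}, with $W=(d-1)\tk-\frac12\epsilon\phi^2$.
Equation \eqref{eq:flow} gives $\phi=\phi_0e^{-\epsilon y}$. Masses on the second
brane are redshifted by
\begin{equation}
e^{\sigma(L)}=\Bigl(\frac{\phi_L}{\phi_0}\Bigr)^{\tk/\epsilon}
\exp\frac{\phi_0^2-\phi_L^2}{4(d-1)} .
\end{equation}
This is about $10^{-16}$ for $\phi_0=1$, $\phi_L=0.1$ and $\tk/\epsilon=16$. By
section \ref{sec:suff}, the five-dimensional model is stable and its only
massless field is the ordinary graviton. This holds for a minimally coupled
scalar when $\lambda\geq0$, and with $\zeta=0$ for every $\lambda>-1$. The
tensions are tuned exactly as in the Lorentz invariant theory.

In the pure model the whole spectrum is explicit. The solutions of
eq.~\eqref{eq:psi} are $e^{d\tk y/2}$ times Bessel functions of order $d/2$ and
argument $m e^{\tk y}/\tk$. The boundary conditions give
\begin{equation}
J_{\frac d2-1}\Bigl(\frac{m_n}{\tk}\Bigr)
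Y_{\frac d2-1}\Bigl(\frac{m_ne^{\tk L}}{\tk}\Bigr)=
Y_{\frac d2-1}\Bigl(\frac{m_n}{\tk}\Bigr)
J_{\frac d2-1}\Bigl(\frac{m_ne^{\tk L}}{\tk}\Bigr).
\end{equation}
Since $\tk L=k\rho_L$, the graviton masses at fixed $k$ and $\rho_L$ are
$\sqrt{1+\lambda}$ times their usual values, just as in flat space \cite{CT}.

Differentiating eq.~\eqref{eq:vn} gives $-(wv_n')'=m_n^2e^{(d-4)\sigma}v_n$, so
the $v_n$ solve eq.~\eqref{eq:vec}. Conversely, any solution $v$ of
eq.~\eqref{eq:vec} yields a solution $(wv)'/w$ of eq.~\eqref{eq:psi}, up to
normalization. Each massive graviton thus has exactly one vector partner, with a
mass ratio independent of the level:
\begin{equation}
\frac{m_{V,n}^2}{m_n^2}=\frac{2\beta}{(1+\lambda)\kappa-\lambda^2}.
\label{eq:ratio}
\end{equation}
On the string-like defect, angular momentum $\ell$ adds $\ell^2/R_0^2$ to each of
these squared masses.

The only $d$-dimensional scalar of the pure model is the massless radion. The
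gauge condition gives $\Psi=\varphi(x)/w$, and then $\chi=0$. From
eq.~\eqref{eq:K}, $\mathcal K=(d-2)\Delta\,\varphi^2\int\dd y/w$. Brane matter
couples to $\Psi T^i{}_i$, so the force mediated by the radion is reduced,
relative to gravity, by the factor $(d-1)/\Delta$. In five dimensions this is
$(1+2\beta/3)^{-1}$. A contribution of the vector to the gradient energy of the
radion was noticed for a flat bulk in ref.~\cite{CT}.

Finally, let $L\to\infty$ with matter at $y=0$. The radion decouples because
$\int\dd y/w$ diverges, and the vectors vanish on the brane. The decaying
solution of eq.~\eqref{eq:psi} at $m^2=-p^2$ gives the propagator
\[
\sum_n\frac{\psi_n(0)^2}{p^2+m_n^2}\;\longrightarrow\;
-\frac{\psi(0)}{\psi'(0)}=\frac{K_{d/2}(p/\tk)}{p\,K_{d/2-1}(p/\tk)},
\]
where $K$ is the modified Bessel function. For $d=5$ it equals
\[
\frac{3\tk}{p^2}+\frac{1}{p+\tk}=\frac{3\tk}{p^2}
+\frac2\pi\int_0^\infty\frac{m^2\,\dd m}{(m^2+\tk^2)(m^2+p^2)} .
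\]
For static dust, the massless graviton carries the tensor factor $(d-3)/(d-2)$
and the massive ones carry $(d-2)/(d-1)$. Two masses $M_1$ and $M_2$, uniform
around the string, therefore have the potential energy
\begin{equation}
E(r)=-\frac{M_1M_2}{6\pi M_{\rm P}^2\,r}
\Bigl[1+\frac{3}{4\pi\tk}\int_0^\infty\frac{m^2e^{-mr}}{m^2+\tk^2}\,\dd m\Bigr].
\end{equation}
At large distance the bracket tends to $1+3/[2\pi(1+\lambda)^{3/2}(kr)^3]$, with
the same power of $r$ as in ref.~\cite{GS}. The prefactor has $6\pi$ in place of
$8\pi$ because the radius of the circle is a massless modulus for our model of
the core, with or without LIV. For $d=4$ the same propagator gives the known
factor $1+2/(3\tk^2r^2)$ \cite{GT}, with $\tk$ in place of $k$.

In both cases the potential depends only on $M_{\rm P}$ and on
$\tk^2=-2\Lambda/[d(d-1)]$. In these models, tests of Newton's law alone
therefore cannot provide the bound on $\lambda$ envisaged in ref.~\cite{SA}.

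\section{Summary and conclusions}

LIV along warped extra dimensions does not give the graviton a mass. The term
found in five dimensions equals the residue of a background equation, and the
varying cosmological constant introduced in six dimensions is not needed. For a
dynamical unit vector, the RS and string-like geometries are exact solutions with
constant $\Lambda$, and for non-degenerate couplings they are linearly stable
precisely in the region \eqref{eq:main}. With a bulk scalar, the five-dimensional
model generates the gauge hierarchy and has no massless field besides the
graviton. In the pure model, LIV shows itself in the vector tower
\eqref{eq:ratio} and in a weaker radion coupling.

Our analysis is classical and linear, and it leaves some questions open:
(i) whether $c=0$ can be protected against radiative corrections;
(ii) how the conditions change when the norm of the vector is set by a smooth
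potential, as in ref.~\cite{Marques};
(iii) whether a smooth string core can fix the radius of the circle, which the
six-dimensional model needs in order to be realistic, while preserving stability.

\end{document}
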